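\documentclass{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Instantons with polytope symmetry]{The Charges of Instantons with Polytope Symmetry via Spherical Tetrahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, for each regular polytope in $\R^4$, all integers $k$ for which some $SU(2)$ instanton of charge $k$ is invariant under the rotation group of the polytope. Besides the charges given by the Jackiw--Nohl--Rebbi ansatz, the 24-cell admits exactly the charges $k\equiv\pm32\pmod{96}$, and the 600-cell admits exactly the charges $k\equiv\pm49\pmod{120}$ outside an explicit list of eighteen numbers. The first of these occur at $k=32$ and $k=191$.
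The main tool is a formula
$$k=\sum_\sigma \eps_\sigma\cdot\frac{\vol T_\sigma}{\vol\Delta}$$
where $\Delta$ is the Coxeter chamber, $T_\sigma$ are eight spherical tetrahedra, and the integers $\eps_\sigma\ge0$ are indices of Dirac operators branched along the rotation axes.
\end{abstract}

\maketitle

\section{Introduction}

An instanton on $\R^4$ can have the symmetry of a regular polytope only for special values of its charge. Allen and Sutcliffe \cite{AS} began the study of these values. They pointed out that rational maps predict the answer for the platonic solids, and that no such principle was available for polytopes. In this paper we find all the possible charges, for all six regular polytopes (Theorem \ref{main}). The role of rational maps is taken by spherical tetrahedra whose dihedral angles are multiples of those of the Coxeter chamber (Theorem \ref{volume}). For example, there is an instanton of charge $191$ with the symmetry of the 600-cell, and $191$ enters as the density of the star polytope $\{\frac52,3,3\}$. The non-existence part rests on a vanishing theorem for branched Dirac operators. For the existence part we follow a curve of solutions of a moment map equation from one of its ends to the other.

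\section{Background and earlier results}

\subsection{Symmetric instantons}
By an \emph{instanton} we mean an anti-self-dual $SU(2)$-connection on the round sphere $S^4=\HH\cup\{\infty\}$, of charge $k=c_2\ge1$. We identify $SU(2)$ with the group $S^3$ of unit quaternions.

\begin{definition}
Let $G\subset SO(4)$ be a finite group. An instanton $A$ is \emph{$G$-invariant} iff $\gamma^*A$ is gauge equivalent to $A$ for every $\gamma\in G$.
\end{definition}

An instanton is irreducible, so the lifts of elements of $G$ which preserve $A$ form a central extension $\widehat G$ of $G$ by $\pm1$. It acts on the fibres over $0$ and $\infty$ by representations $\rho_0,\rho_\infty$. We call the induced homomorphisms $G\to SO(3)$ the \emph{isotropy} of $A$ at $0$ and at $\infty$.

The six regular polytopes have four rotation groups. In the table, $m_{ab}$ are the labels of the Coxeter diagram (the other labels equal $2$), and $N$ is the least number of vertices of a polytope in the given row.
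\begin{center}
\begin{tabular}{l|c|c|c}
polytope & $(m_{12},m_{23},m_{34})$ & $|G|$ & $N$\\ \hline
5-cell & $(3,3,3)$ & 60 & 5\\
8-cell, 16-cell & $(4,3,3)$ & 192 & 8\\
24-cell & $(3,4,3)$ & 576 & 24\\
120-cell, 600-cell & $(5,3,3)$ & 7200 & 120
\end{tabular}
\end{center}
Each $G$ contains a subgroup of order $N$ acting freely on $S^3$. It is cyclic in the first case. In the others it is the quaternion, binary tetrahedral or binary icosahedral group acting by left multiplication.

\begin{example}\label{JNR}
(Jackiw--Nohl--Rebbi \cite{JNR}) A set of $k+1$ points of $S^4$ with positive weights determines an instanton of charge $k$, which inherits the symmetries of the weighted set. Take $m\ge0$ concentric copies of the $N$ vertices, together with none, one or both of the points $0,\infty$. We obtain $G$-invariant instantons of all charges $k\equiv0,\pm1\pmod N$.
\end{example}

Allen and Sutcliffe \cite{AS} asked whether $N-1$ is the least charge greater than $1$. They proved this for the 5-cell, and within their framework of equivariant ADHM data for the 16-cell and the 24-cell (using subgroups of $G$). The 600-cell was beyond the reach of their computation. Whitehead \cite{Wh} developed a general theory of symmetric instantons, with integrality theorems restricting them. We have not had access to the full text of \cite{Wh}, and we claim no novelty for congruence conditions or for the value of the least charge. Our contribution is the exact list. It requires instantons outside the residue classes of Example \ref{JNR}, and obstructions which are not congruences.

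\subsection{The ADHM moment map}\label{ADHM}
We recall the construction of \cite{ADHM}, see also \cite[Ch.~3]{DK}. Let $V$ be a real Euclidean space of dimension $k$. For a symmetric quaternionic matrix $M\in S^2V\otimes\HH$ and a row $L\in V^*\otimes\HH$ put
\begin{equation}
\mu(M,L):=\im(M^\dagger M+L^\dagger L)\in\Lambda^2V\otimes\im\HH\,.
\end{equation}
A solution of $\mu=0$ is \emph{regular} iff the matrix $\binom{L}{M-x}$ is injective for all $x\in\HH$. The orthogonal complements of its images then form a bundle carrying an instanton. In particular $L\neq0$. At regular solutions $\mu$ is a submersion and $O(V)$ acts freely, and the quotient is the moduli space of instantons framed at $\infty$. This identification extends to a homeomorphism from $\mu^{-1}(0)/O(V)$ to the space of framed ideal instantons on $\R^4$ with the Uhlenbeck topology (\cite[\S3.4]{DK}, \cite{Ma}). A solution $L=0$, $M=\operatorname{diag}(x_1,\dots,x_k)$ corresponds to the flat connection with charge concentrated at the points $x_i$.

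If a solution is not regular at $x$, then the real matrix $(M-x)^\dagger(M-x)+L^\dagger L$ has a kernel. Hence there is a \emph{real} vector $w$ with
\begin{equation}\label{sing}
0\ne w\in V,\qquad Mw=wx,\qquad Lw=0\,.
\end{equation}

A triple $(g_L,g_R,p)$ of unit quaternions acts by $(M,L)\mapsto(g_LMg_R^{-1},pLg_R^{-1})$. It covers the rotation $x\mapsto g_Lxg_R^{-1}$ and acts by $p$ on the fibre at $\infty$. Let $\widetilde G$ be a finite group of such triples. A framed instanton is fixed by $\widetilde G$ iff its data are invariant for some orthogonal representation of $\widetilde G$ on $V$, as in \cite{SS}, \cite{AS}.

\subsection{Gluing and bubbling}
We will use two standard facts. Here $G$ is one of the groups in the table.

\begin{itemize}
\item[\bf(G)] If the isotropy of $A$ at $\infty$ is conjugate to the isotropy of $A'$ at $0$, then there is a $G$-invariant instanton of charge $k(A)+k(A')$, with the isotropy of $A$ at $0$ and that of $A'$ at $\infty$.
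\end{itemize}
This is the connected sum construction \cite[\S7.2]{DK}. It is unobstructed on $S^4$, and it is equivariant when the gluing parameter is invariant (see also \cite{Qi}).

\begin{itemize}
\item[\bf(B)] Let $A_n$ be instantons of charge $k$. After passing to a subsequence, there are finitely many sequences of rescalings $y\mapsto x_n+\lambda_ny$ along which $A_n$ converges, off finite sets, to instantons called \emph{bubbles}. The sequences $(x_n,\lambda_n)$ diverge from each other in hyperbolic 5-space. The charges of the bubbles add up to $k$, and the curvature decays exponentially along the necks between them \cite{Fe}.
\end{itemize}
If the $A_n$ are $G$-invariant, then $G$ permutes the bubbles. Taking hyperbolic centres of mass, we can centre a bubble with stabilizer $H$ at points $x_n$ with stabilizer $H$. The bubble is then $H$-invariant. If $H\ne G$, then $H$ fixes a line, and the isotropy of the bubble at $\infty$ is the restriction of that of $A_n$. The bubbles with $H=G$ are centred at $0$. Ordered by scale they form a \emph{chain}: the isotropy of each at $\infty$ is that of the next at $0$, and the last has the isotropy of $A_n$ at $\infty$.

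\subsection{Origins of the methods}
The use of the ends of low-dimensional invariant moduli spaces on $S^4$ goes back to Furuta \cite{Fu} and Austin \cite{Au}. Bubbling along a trivalent singular line plays a similar role in the work of Kronheimer and Mrowka on webs \cite{KM}. The self-adjointness criterion for Dirac operators on cones is due to Chou \cite{Ch}. Its relation to the comparison of dihedral angles appears in the work of Wang, Xie and Yu \cite{WXY} on scalar curvature.

\section{The eight tetrahedra: synopsis}

The setup consists of
\begin{itemize}
\item[\bf(T1)] a finite reflection group $W\subset O(4)$ of rank $4$, with rotation subgroup $G$. Its chamber $\Delta\subset S^3$ has faces $F_a$, inner unit normals $n_a$, reflections $s_a$ $(a=1,\dots,4)$, and dihedral angles $\pi/m_{ab}$;
\item[\bf(T2)] a \emph{compatible quadruple} $q=(q_1,\dots,q_4)$ of unit quaternions, which means that $(\bar q_aq_b)^{m_{ab}}=\pm1$ for all $a\ne b$.
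\end{itemize}
We will see in Section \ref{examples} that a $G$-invariant instanton has a compatible quadruple, read off from $\rho_0$.

Suppose that the $q_a$ are linearly independent. The hyperplanes $q_a^\perp$ cut $S^3$ into eight antipodal pairs of tetrahedra, indexed by $\Sigma:=\{\pm1\}^4/\pm1$:
\begin{equation}
T_\sigma:=\{x\in S^3\,|\,\sigma_a\langle x,q_a\rangle\ge0\ \ \forall a\},\qquad k_\sigma:=\frac{\vol T_\sigma}{\vol\Delta}\,.
\end{equation}
We call $\sigma$ \emph{even} or \emph{odd} according to the sign $\sigma_1\sigma_2\sigma_3\sigma_4$. The dihedral angles of every $T_\sigma$ are non-zero multiples of those of $\Delta$. Therefore
\begin{equation}\label{compare}
|\langle q_a,q_b\rangle|\le-\langle n_a,n_b\rangle\qquad\forall a\ne b\,.
\end{equation}

\begin{theorem}\label{volume}
Let $A$ be a $G$-invariant instanton of charge $k$ whose quadruple is linearly independent. Then there are integers $\eps_\sigma\ge0$ such that
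\begin{equation}
k=\sum_{\sigma\in\Sigma}\eps_\sigma k_\sigma\,,\qquad\Bigl|\sum_{\sigma\ \mathrm{even}}\eps_\sigma-\sum_{\sigma\ \mathrm{odd}}\eps_\sigma\Bigr|\le1\,.
\end{equation}
\end{theorem}

This is proved in Section \ref{formula}. In Section \ref{polytopes} we show that for regular polytopes there is no further obstruction, and obtain the following.

\begin{theorem}\label{main}
An instanton of charge $k\ge1$ invariant under the rotation group of a regular polytope in $\R^4$ exists if and only if
\begin{enumerate}
\item for the 5-cell: $k\equiv0,\pm1\pmod5$;
\item for the 8-cell and the 16-cell: $k\equiv0,\pm1\pmod8$;
\item for the 24-cell: $k\equiv0,\pm1\pmod{24}$, or $k\equiv\pm32\pmod{96}$;
\item for the 120-cell and the 600-cell: $k\equiv0,\pm1,\pm49\pmod{120}$, and $k$ is not one of
\begin{gather*}
49,\ 169,\ 289,\ 529,\ 769,\ 889,\ 1129,\ 1369,\ 1729,\\
71,\ 311,\ 431,\ 551,\ 671,\ 911,\ 1271,\ 1511,\ 2111.
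\end{gather*}
\end{enumerate}
\end{theorem}

\section{Morphisms: two basic examples}\label{examples}

Let $Y$ be the double of $\Delta$, made of two copies $\Delta_+,\Delta_-$, and let $Y^\circ$ be the complement of the edges. Thus $Y=S^3/G$. A quadruple $q$ defines a flat $SU(2)$-bundle $E_q$ on $Y^\circ$, with transition function $q_a$ from $\Delta_+$ to $\Delta_-$ across $F_a$. The bundles $E_{\sigma q}$, where $\sigma q:=(\sigma_aq_a)$, are the twists of $E_q$ by the eight flat real line bundles on $Y^\circ$.

\begin{definition}
A \emph{morphism} $g:q\to q'$ is a pair of Lipschitz maps $g_\pm:\Delta\to S^3$ such that $g_-q_a=q_a'g_+$ on $F_a$ for each $a$.
\end{definition}

A morphism gives isomorphisms $E_{\sigma q}\to E_{\sigma q'}$ for all $\sigma$, which need not preserve the connections. On the edge $F_a\cap F_b$ it conjugates $\bar q_aq_b$ to $\bar q'_aq'_b$. Taking real parts, we see that $q$ and $q'$ have the same Gram matrix.

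For compatible quadruples, the pullbacks of $E_q$ and $E_{q'}$ to $S^3$ minus the rotation axes are twists of the trivial bundle by one and the same real line bundle. So $g$ unfolds to a map $S^3\to S^3$. Its degree $\deg g$ is additive under composition. Automorphisms of $q$ unfold precisely to the $G$-equivariant maps, where $s_as_b$ acts on the target through conjugation by $\bar q_aq_b$.

\begin{lemma}\label{cong}
If a subgroup $\Gamma\subset G$ acts freely on $S^3$, then $|\Gamma|$ divides the degree of every automorphism of a compatible quadruple.
\end{lemma}
{\it Proof}: The unfolded map descends to a section of a bundle with fibre $S^3$ over $S^3/\Gamma$. Its degree is $|\Gamma|$ times the intersection number of this section with the section $-1$. $\blacksquare$

\subsection{Radial holonomy}
Let $A$ be a $G$-invariant instanton, with frames chosen at $0$ and $\infty$. Parallel transport along rays gives a clutching function $g:S^3\to S^3$, satisfying $g(\gamma x)=\rho_\infty(\gamma)g(x)\rho_0(\gamma)^{-1}$ for $\gamma\in\widehat G$. We orient the target so that $\deg g=k$. Choose lifts $\gamma_a\in\widehat G$ of $s_1s_a$, with $\gamma_1=1$, and put
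\begin{equation}
q_a:=\rho_0(\gamma_a),\quad q'_a:=\rho_\infty(\gamma_a),\quad g_+(x):=g(x),\quad g_-(x):=g(s_1x)\,.
\end{equation}
Then $q$ is compatible and $g$ is a morphism $q\to q'$. We call $q$ the \emph{quadruple of $A$}. Other choices change it by signs and by conjugation.

The quadruples $q,q'$ have equal Gram matrices, and $q_1=q_1'=1$. So they differ by an orthogonal transformation of $\im\HH$. After changing the frame at $\infty$ we have
\begin{equation}\label{dichotomy}
q'=q\qquad\text{or}\qquad q'=\bar q:=(\bar q_a)\,.
\end{equation}
If the $q_a$ are linearly dependent, the transformation can be chosen to be a rotation, and we can take $q'=q$.

\subsection{Linear morphisms}
Let $q$ be linearly independent, and choose a representative of each $\sigma\in\Sigma$. Define a linear map $\Lambda_\sigma$ by $\langle\Lambda_\sigma x,q_a\rangle=\sigma_a\langle x,n_a\rangle$, and put
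\begin{equation}
f^\sigma_+(x):=\Lambda_\sigma x/|\Lambda_\sigma x|\,,\qquad f^\sigma_-:=-\overline{f^\sigma_+}\,.
\end{equation}
Since $-\bar yq_a=\bar q_ay$ for $y\perp q_a$, this is a morphism $f^\sigma:q\to\bar q$. It maps $\Delta_+$ bijectively onto $T_\sigma$, with an orientation sign $o(\sigma)=\pm1$. This sign equals $\sigma_1\sigma_2\sigma_3\sigma_4$ up to a factor independent of $\sigma$. All chambers contribute equally to the degree, hence
\begin{equation}\label{degf}
\deg f^\sigma=o(\sigma)\,k_\sigma\,.
\end{equation}

\section{Formula for the charge}\label{formula}

\subsection{The Dirac operator on a doubled tetrahedron}
In this subsection $\Delta$ is an arbitrary spherical tetrahedron, with inner normals $n_a$ and dihedral angles $\theta_{ab}$. Then $Y^\circ$ has constant curvature $1$, with cone angles $2\theta_{ab}$ along the edges. We give it the spin structure which extends over $Y\approx S^3$. For any quadruple $q$ of unit quaternions let $D_q$ be the Dirac operator coupled to $E_q$, defined on smooth sections with compact support in $Y^\circ$. We call the pair $(\Delta,q)$ \emph{admissible} iff $\langle q_a,q_b\rangle\ge\langle n_a,n_b\rangle$ for all $a\neq b$.

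\begin{lemma}\label{ESA}
For an admissible pair, $D_q$ is essentially self-adjoint. Its closure is invertible and has compact resolvent.
\end{lemma}
{\it Proof}: The Lichnerowicz formula reads
\begin{equation}\label{Lich}
\lVert D_q\psi\rVert^2=\lVert\nabla\psi\rVert^2+\tfrac32\lVert\psi\rVert^2\,.
\end{equation}
By the inequalities of Kato and Sobolev, the graph norm controls the $L^6$-norm. So a bounded sequence in the domain of the closure cannot concentrate near the edges, and this domain embeds compactly into $L^2$.

It remains to prove essential self-adjointness. By a partition of unity this is a local question on $Y$, and it is unaffected by a conformal factor which is positive and Lipschitz. We use the following criterion (cf.\ \cite{Ch}): the Dirac operator on a cone is essentially self-adjoint if the operator on the link is so, and has discrete spectrum disjoint from $(-\frac12,\frac12)$. Indeed, expanding an $L^2$-solution of $D\psi=\pm i\psi$ in eigensections of the link reduces the equation to the operators
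$$\begin{pmatrix}0&-\partial_r+\nu/r\\ \partial_r+\nu/r&0\end{pmatrix}\quad\text{on }L^2(0,\infty)\,,$$
where $\nu$ is an eigenvalue. These are in the limit point case for $|\nu|\ge\frac12$.

Write $\langle q_a,q_b\rangle=-\cos\phi$ with $\phi\in[0,\pi]$. Admissibility means $\phi\ge\theta:=\theta_{ab}$. The holonomy of $E_q$ around the edge has eigenvalues $-e^{\pm i\phi}$, and spinors on the linking circle are antiperiodic. This circle has length $2\theta$, so its eigenvalues are
$$\nu=\frac{\pm\phi+2\pi m}{2\theta}\,,\quad m\in\Z\,,\qquad\text{whence}\quad|\nu|\ge\frac{\phi}{2\theta}\ge\frac12\,.$$
Thus the operator on the two-dimensional cone is essentially self-adjoint. So is the operator on its product with $\R$, by the Fourier transform. Using stereographic projection, this settles the interior points of the edges.

The link of a vertex is a doubled spherical triangle. Its Dirac operator is essentially self-adjoint by the two-dimensional case. The Lichnerowicz formula on the link shows that its spectrum is discrete and that $\nu^2\ge\frac12$. So the criterion applies at the vertices too. $\blacksquare$

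\begin{lemma}\label{cont}
Let an admissible pair $(\Delta,q)$ depend continuously on parameters. Let $B$ be a Hermitian bundle endomorphism which is uniformly bounded, and is continuous in the point and the parameters on the interiors of $\Delta_\pm$. Then the eigenvalues of $D_q+B$, counted with multiplicity, vary continuously.
\end{lemma}
{\it Proof}: Take a convergent sequence of parameters. Every compact subset of the limiting $Y^\circ$ embeds into the nearby ones, in such a way that the metrics and flat connections converge smoothly, and $B$ converges boundedly almost everywhere.

Orthonormal eigensections with bounded eigenvalues have bounded covariant derivatives in $L^2$ by \eqref{Lich}, and are bounded in $L^6$. So a subsequence converges to orthonormal $L^2$-solutions of the limiting equations. These are eigensections, by Lemma \ref{ESA}. Conversely, by the same lemma, eigensections of the limit are approximated in the graph norm by compactly supported sections. These are approximate eigensections of the nearby self-adjoint operators. The two statements give upper and lower semicontinuity of the multiplicities. $\blacksquare$

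\subsection{Eight spectral flows}
Suppose that \eqref{compare} holds, so that all the pairs $(\Delta,\sigma q)$ are admissible. For a morphism $g:q\to q'$, the operator $g^{-1}D_{\sigma q'}\,g$ differs from $D_{\sigma q}$ by a bounded endomorphism, and both are invertible.

\begin{definition}
We denote by $\eps_\sigma(g)\in\Z$ the spectral flow from $D_{\sigma q}$ to $g^{-1}D_{\sigma q'}\,g$ through bounded perturbations. The sign is fixed so that on the smooth sphere $S^3$, with the trivial bundle, the analogous flow equals $\deg g$.
\end{definition}

The number $\eps_\sigma$ is additive under composition. It takes equal values on uniformly close morphisms $g,g'$, as the path $g\exp(s\log(g^{-1}g'))$ shows. In the setup {\bf(T1)}, {\bf(T2)}, continuous equivariant maps can be smoothed equivariantly. So on automorphisms $\eps_\sigma$ depends only on the homotopy class.

\begin{prop}\label{positive}
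If $g$ is the radial holonomy of a $G$-invariant instanton with linearly independent quadruple, then $\eps_\sigma(g)\ge0$ for all $\sigma\in\Sigma$.
\end{prop}
{\it Proof}: Put the instanton in radial gauge on $\R\times S^3$. It defines an anti-self-dual connection $A$ on $E_{\sigma q}$ over $\R\times Y^\circ$. The Dirac operators $D_t$ of the slices are bounded perturbations of $D_{\sigma q}$. They converge in norm to $D_{\sigma q}$ and to $g^{-1}D_{\sigma q'}\,g$ as $t\to\mp\infty$.

By Lemma \ref{ESA} and \cite{RS}, the two chiral Dirac operators $\pm\partial_t+D_t$ are Fredholm. The cokernel of each is the kernel of the other, and their indices are the spectral flow and its negative. Sections with compact support in $\R\times Y^\circ$ are dense in their common domain. Since $A$ is anti-self-dual, one of the two operators, say $\mathcal D$, satisfies
$$\lVert\mathcal D\psi\rVert^2=\lVert\nabla_A\psi\rVert^2+\tfrac32\lVert\psi\rVert^2\,.$$
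Hence the other one has non-negative index. On $\R\times S^3$ the operator of this other chirality has index $k=\deg g$. So, with our sign convention, its index on $\R\times Y^\circ$ is $\eps_\sigma(g)$. $\blacksquare$

\subsection{The case of a linear morphism}

\begin{prop}\label{linear}
We have $\eps_\sigma(f^\sigma)=o(\sigma)$, and $\eps_\tau(f^\sigma)=0$ for $\tau\ne\sigma$ in $\Sigma$.
\end{prop}
{\it Proof}: Replacing $q$ by $\sigma q$, we may assume $\sigma=1$. Deform the bases $(n_a)$ and $(q_a)$ so that the off-diagonal entries of both Gram matrices are multiplied by $1-t$, for $0\le t\le1$. The Gram matrices stay positive definite, and \eqref{compare} is preserved. The operators at the two ends of each flow stay invertible. By Lemma \ref{cont} the numbers $\eps_\tau(f^1)$ do not change. So we may assume that both bases are orthonormal.

Now $Y=S^3/K$, where $K\simeq(\Z/2)^3$ is the group of diagonal matrices in $SO(4)$. The flat real line bundles on $Y^\circ$ correspond to the eight characters of $K$. Hence $\bigoplus_\tau D_{\tau q}$ is the pullback of $D_q$ to $S^3$ minus six circles. Around each circle, both the pulled-back spinors and the pullback of $E_q$ have holonomy $-1$. Their tensor product is therefore the ordinary spinor bundle tensored with $\mathbb C^2$. Circles have zero capacity, so we get the ordinary Dirac operator of $S^3$.

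The morphism $f^1$ unfolds to the isometry $\Lambda_1$, of degree $o(1)$. It follows that $\sum_\tau\eps_\tau(f^1)=o(1)$. Either this isometry or its pointwise inverse is the radial holonomy of the standard instanton of charge one. By Proposition \ref{positive}, all the numbers $o(1)\eps_\tau(f^1)$ are non-negative. So exactly one of them is non-zero, and it equals $1$.

An even permutation of the indices moves each of the two bases by a rotation, which can be joined to the identity. By Lemma \ref{cont}, the distinguished element $\tau\in\Sigma$ is fixed by all even permutations. The only such element is $\tau=1$. $\blacksquare$

\subsection{General morphism}

\begin{lemma}\label{rank}
Let $q$ be compatible and linearly independent, and let $\mathcal G$ be the group of homotopy classes of its automorphisms. Then $\dim\operatorname{Hom}(\mathcal G,\R)\le7$.
\end{lemma}
{\it Proof}: Along the edge $F_a\cap F_b$, the map $g_+$ takes values in the centralizer of $\bar q_aq_b$, which is a circle. At a vertex it commutes with two non-commuting quaternions $\bar q_aq_b$ and $\bar q_aq_c$, so it equals $\pm1$. Consider the subgroup of finite index where all four values are $1$. The six winding numbers and the degree map it to $\Z^7$, and it suffices to show that this homomorphism is injective.

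If the winding numbers vanish, we can deform $g$ to $1$ on the edges. We can then do so on the faces, because $\pi_2(S^3)=0$. There remain two elements of $\pi_3(S^3)$, one for each cell $\Delta_\pm$. A homotopy supported near an open face transfers one of them to the other cell, and their sum is $\deg g/|G|$. $\blacksquare$

\medskip

{\it Proof of Theorem \ref{volume}}: Consider the additive functions of a morphism
$$\Phi(g):=\deg g-\sum_\sigma k_\sigma\eps_\sigma(g)\,,\qquad\Psi(g):=\sum_\sigma o(\sigma)\eps_\sigma(g)\,.$$
By \eqref{degf} and Proposition \ref{linear}, $\Phi(f^\sigma)=0$ and $\Psi(f^\sigma)=1$ for every $\sigma$. So $\Phi$ and $\Psi$ vanish on the seven automorphisms $(f^1)^{-1}f^\sigma$, $\sigma\ne1$. The images of these automorphisms under $(\eps_\tau)_{\tau\in\Sigma}$ are linearly independent. By Lemma \ref{rank}, a homomorphism $\mathcal G\to\R$ is determined by its values on them. Hence $\Phi=\Psi=0$ on all automorphisms of $q$. Composing with $f^1$, we get $\Phi=0$ and $\Psi=1$ on all morphisms $q\to\bar q$.

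By \eqref{dichotomy} this applies to the radial holonomy of $A$, and Proposition \ref{positive} finishes the proof. $\blacksquare$

\section{The regular polytopes}\label{polytopes}

\subsection{Necessity of the conditions}\label{necessity}
Let $G$ be one of the four groups of the table, and let $A$ be a $G$-invariant instanton with quadruple $q$. If $q$ is linearly dependent, then the radial holonomy is an automorphism, and $k\equiv0\pmod N$ by Lemma \ref{cong}.

Let $q$ be linearly independent. Lemma \ref{cong}, applied to $g$ or to $(f^1)^{-1}g$, gives
\begin{equation}\label{residue}
k\equiv0\ \text{ if }q'=q,\qquad k\equiv o(1)k_1\ \text{ if }q'=\bar q\qquad\pmod N\,.
\end{equation}
The dihedral angles $\phi_{ab}$ of $T_1$ equal $\pi/2$ whenever $m_{ab}=2$. The Coxeter diagram is a path, so after changing signs we may assume $\phi_{12},\phi_{23},\phi_{34}\le\pi/2$. Each $\phi_{ab}$ is a multiple of $\pi/m_{ab}$, which leaves two possibilities. Either $T_1$ is congruent to $\Delta$, and then $k\equiv0,\pm1\pmod N$. Or the angle at the edge labelled $4$ or $5$ is doubled, and then we call $q$ and $A$ \emph{exotic}. This proves necessity for the 5-cell.

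\subsubsection{The 16-cell} The exotic $T_1$ has angles $(\frac\pi2,\frac\pi3,\frac\pi3)$. It is the chamber of a reflection group of order $48$. So $k_1=384/48=8$, and $k\equiv0\pmod8$.

\subsubsection{The 24-cell} The exotic $T_1$ has angles $(\frac\pi3,\frac\pi2,\frac\pi3)$. The cone over each $T_\sigma$ is a product of two plane sectors, of angle $\frac\pi3$ or $\frac{2\pi}3$. Since $|W|=1152$, we get $k_\sigma\in\{32,128\}$ for even $\sigma$ and $k_\sigma=64$ for odd $\sigma$. By Theorem \ref{volume}, $k\equiv0,\pm32\pmod{96}$.

\subsubsection{The 600-cell} The exotic $T_1$ has angles $(\frac{2\pi}5,\frac\pi3,\frac\pi3)$. It is the characteristic simplex of the star polytope $\{\frac52,3,3\}$, and $k_1$ is the density of this polytope, which is $191$ \cite[Ch.~XIV]{Co}.

The indicator function of $T_\sigma$ is $\prod_a\frac12(1+\sigma_a\xi_a)$, where $\xi_a(x)=\operatorname{sign}\langle x,q_a\rangle$. On $S^3$ the mean of $\xi_a\xi_b$ is $2\phi_{ab}/\pi-1$, and products of an odd number of the $\xi_a$ have mean zero. Since $|W|=14400$, we obtain
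\begin{equation}
k_\sigma=900-180\,\sigma_1\sigma_2-300\,\sigma_2\sigma_3-300\,\sigma_3\sigma_4+71\,\sigma_1\sigma_2\sigma_3\sigma_4\,,
\end{equation}
where the last coefficient is fixed by $k_1=191$. The values are
\begin{align}
\text{even: }&\ \{191,\,791,\,1151,\,1751\}=191+120\cdot\{0,5,8,13\}\,,\label{even}\\
\text{odd: }&\ \{409,\,649,\,1009,\,1249\}=409+120\cdot\{0,2,5,7\}\,.\label{odd}
\end{align}
The sums of one even and one odd value, divided by $120$, generate the semigroup
\begin{equation}
\mathcal S:=\langle5,7,13\rangle=\Z_{\ge0}\setminus\{1,2,3,4,6,8,9,11,16\}\,.
\end{equation}
By Theorem \ref{volume}, an exotic charge lies in one of the sets
\begin{equation}\label{sets}
120\,\mathcal S,\qquad191+120\,(\mathcal S\cup\{8\}),\qquad409+120\,(\mathcal S\cup(2+\mathcal S))\,.
\end{equation}
In their residue classes, the last two sets omit exactly the eighteen positive integers listed in Theorem \ref{main}. This completes the proof of necessity.

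\subsection{An arc of solutions of the moment map equation}
Let $x_0$ be a vertex of $\Delta$, and choose coordinates in which $x_0=1$. Let $\widetilde G$ be a group of triples $(g_L,g_R,p)$ lying over $G$, such that $p$ gives an exotic isotropy. Let $\widetilde H\subset\widetilde G$ be the stabilizer of $x_0$. On it we have $g_L=g_R$. For a real representation $U=U_1\oplus\dots\oplus U_r$ of $\widetilde H$ put
$$V:=\operatorname{Ind}_{\widetilde H}^{\widetilde G}U=\bigoplus_{x\in Gx_0}V_x\,,\qquad V_{x_0}=U\,.$$
Denote by $\zeta$ the invariant solution with $L=0$ and $M=x$ on $V_x$. We need three cases.

\subsubsection{The 24-cell, $k=96$} Let $\widetilde G$ consist of all triples in which $p$ lifts the homomorphism $G\to SO(3)$, $s_as_b\mapsto\pm\bar q_aq_b$, with $q$ exotic. Let $x_0=F_1\cap F_2\cap F_4$. Its stabilizer in $G$ is the symmetric group $S_3$, on which both $p$ and $g_R$ induce faithful homomorphisms to $SO(3)$. These are conjugate. So $p=\chi\cdot lg_Rl^{-1}$ on $\widetilde H$, for a unit quaternion $l$ and a character $\chi$ with values $\pm1$. We take $U=\chi$ and $r=1$.

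\subsubsection{The 600-cell, $k=840$ and $k=1560$} Let $\widetilde G$ be the square of the binary icosahedral group. Let $p$ be the image of $g_R$ in the second two-dimensional representation $\mathbf2'$. Let $x_0$ be a vertex of the 600-cell, with stabilizer $A_5\subset G$. We take
$$U=\mathbf4\oplus\mathbf3'\qquad\text{or}\qquad U=\mathbf4\oplus\mathbf5\oplus\mathbf3\oplus\mathbf1\,,$$
where $\mathbf3=\im\HH$. The first choice is that of the icosahedral 7-instanton of Singer and Sutcliffe \cite{SS}. We recall that $\mathbf2\otimes\mathbf2'=\mathbf4$ and
\begin{equation}\label{tensor}
\begin{aligned}
\mathbf3\otimes\mathbf3&=\mathbf1+\mathbf3+\mathbf5,&\mathbf3\otimes\mathbf3'&=\mathbf4+\mathbf5,\\
\mathbf3\otimes\mathbf4&=\mathbf3'+\mathbf4+\mathbf5,\quad&\mathbf3\otimes\mathbf5&=\mathbf3+\mathbf3'+\mathbf4+\mathbf5\,.
\end{aligned}
\end{equation}
The copy of $\mathbf3$ in the tensor square of $\mathbf3$, $\mathbf4$ or $\mathbf5$ is skew-symmetric. The summands $U_i$ are every second node of one of the following paths in the McKay graph:
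\begin{equation}\label{paths}
\mathbf2'-\mathbf4-\mathbf6-\mathbf3',\qquad\mathbf2'-\mathbf4-\mathbf6-\mathbf5-\mathbf4_s-\mathbf3-\mathbf2-\mathbf1\,.
\end{equation}

\medskip

In each case let $\mathcal N$ be the space of regular invariant solutions on $V$, modulo dilations and $O(V)^{\widetilde G}$. By Section \ref{ADHM} it is a manifold.

\begin{prop}\label{arc}
In each of the three cases, the part of $\mathcal N$ near $\zeta$ is a single open arc ending at $\zeta$.
\end{prop}
{\it Proof}: Write $M$ and $L$ in blocks $M_{xy}$, $L_x$. The blocks $M_{xx}$ and $L_x$ are determined by those at $x_0$. By invariance and \eqref{tensor}, the latter have the form
$$M_{x_0x_0}=\operatorname{diag}(1+t_1,\dots,1+t_r)+\sum_{i=1}^{r-1}u_iJ_i\,,\qquad L_{x_0}=vJ_0\,,$$
with real $t_i,u_i,v$. Here $J_i$ for $i\ge1$ is imaginary and couples $U_i$ with $U_{i+1}$, and $J_0$ is supported on $U_1$. For the 24-cell, $J_0=l$.

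For $x\ne y$, the linearization of $\mu_{xy}$ at $\zeta$ is $\im((\bar x-\bar y)M_{xy})$. The conditions $\operatorname{Re}((\bar x-\bar y)M_{xy})=0$ define a slice for the action of $O(V)^{\widetilde G}$. By the implicit function theorem, in this slice the equations $\mu_{xy}=0$ determine the off-diagonal blocks as smooth functions of $(t,u,v^2)$, vanishing at $v=0$. These blocks enter $\mu_{x_0x_0}$ quadratically. So the remaining equation says that $\mu(M_{x_0x_0},L_{x_0})$ equals $v^4$ times a smooth function.

By \eqref{tensor}, this equation has one component for each $U_i$ with $i<r$, and one for each pair $U_i,U_{i+1}$. For $i<r$ the space $U_i\otimes\HH$ is the sum of the two neighbours of $U_i$ in \eqref{paths}. We normalize the $J_i$ so that $J_{i-1}^\dagger J_{i-1}$ and $J_i^\dagger J_i$ act on it as the two projections. These projections are not real, because $U_i$ is irreducible. With $u_0:=v$, the equation becomes
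\begin{equation}
u_i^2-u_{i-1}^2=v^4a_i\,,\qquad(t_i-t_{i+1})u_i=v^4b_i\qquad(1\le i<r)\,,
\end{equation}
where $a_i,b_i$ are smooth. A regular solution has $v\ne0$, and hence all $u_i\neq0$. Using $O(U)^{\widetilde H}=\{\pm1\}^r$ we make $v$ and all $u_i$ positive. Then $u_i/v=1+O(v^2)$ and $t_i-t_{i+1}=O(v^3)$. The implicit function theorem in these variables gives exactly one solution for each small $(t_1,v)$ with $v>0$. A dilation makes $t_1=0$, and we are left with one arc, parametrized by $v$.

It remains to see that these solutions are regular for small $v$. Otherwise we have unit vectors $w$ as in \eqref{sing}, with $v\to0$. By symmetry we may assume $x\to x_0$. The components of $w$ outside $V_{x_0}$ are then $O(v^2)$. Dividing by $v$ and passing to the limit, we find a vector as in \eqref{sing} for the data $(\sum_{i\ge1}J_i,J_0)$ on $U$. The span of all such vectors is $\widetilde H$-invariant, so it is a sum of some of the $U_i$. It is preserved by the real components of $\sum_{i\ge1}J_i$, so it is the whole of $U$. This contradicts $J_0\ne0$. $\blacksquare$

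\subsection{The other end of the arc}
We first make a remark on exotic instantons for the 24-cell and the 600-cell. Up to signs and conjugation there are just two exotic quadruples with $q_1=1$, namely some $q$ and $\bar q$. We have $2k_1\not\equiv0\pmod N$. So \eqref{residue} implies:
\begin{itemize}
\item[\bf(D)] An exotic instanton with $k\not\equiv0\pmod N$ has one of the two exotic isotropies at $0$ and the other at $\infty$. The two directions correspond to the two residues $k\equiv\pm k_1\pmod N$.
\end{itemize}

We also need to exclude small bubbles.

\begin{lemma}\label{small}
Let $G$ be the group of the 600-cell and $H\subset G$ the stabilizer of a point of $S^3$. Consider an $H$-invariant instanton whose isotropy at $\infty$ is the restriction of an exotic one. If $H$ is dihedral of order $10$, its charge is at least $2$. If $H=A_5$, its charge is $7$ or at least $9$.
\end{lemma}
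{\it Proof}: Let $(M,L)$ be its ADHM data, on a space $U$. If $\dim U=1$, then $L\ne0$ conjugates $g_R$ to $\pm p$. This is impossible for a rotation of order $5$, whose angle is doubled by $p$.

Let $H=A_5$ and $\dim U\le8$. Since $L\ne0$, the space $U$ contains $\mathbf4$, and therefore does not contain $\mathbf5$. By \eqref{tensor}, summands $\mathbf1$ and $\mathbf3$ would split off as a solution with $L=0$, contradicting regularity. So either $U=\mathbf4\oplus\mathbf3'$, of dimension $7$, or $U=\mathbf4\otimes\R^m$.

In the second case $M=1\otimes X+J\otimes Z$, where $X$ is symmetric, $Z$ is skew, and $J$ spans the invariants in $\Lambda^2\mathbf4\otimes\im\HH$. Let $P$ be the projection of $\mathbf4\otimes\HH=\mathbf2'\oplus\mathbf6$ onto $\mathbf2'$. The operator $J$ is Hermitian and traceless, so we can take $J=4P-1$, and then $J^2=1+8P$. Also $L^\dagger L=P\otimes cc^t$ with $0\ne c\in\R^m$. The trace of $\mu$ over $\R^m$ is $(8\lVert Z\rVert^2+\lVert c\rVert^2)\im P\ne0$, a contradiction. $\blacksquare$

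\begin{prop}\label{exist}
There are exotic instantons of charges $32$ and $64$ for the 24-cell, and of charges $191$, $409$, $649$ and $1151$ for the 600-cell.
\end{prop}
{\it Proof}: The component of $\mathcal N$ containing the arc of Proposition \ref{arc} is a non-compact connected 1-manifold. Take a sequence $A_n$ going to its other end. No subsequence converges in $\mathcal N$, and by Proposition \ref{arc} none converges to $\zeta$. We apply {\bf(B)} and claim that the chain carries all the charge.

\smallskip
\emph{The 600-cell.} We measure charge in units of $120$, so that the total is $7$ or $13$. The stabilizers of points of $S^3$ are $A_5$, $A_4$, dihedral groups of orders $10$ and $6$, and cyclic groups of order at most $5$. The corresponding orbits have sizes $1$, $5$, $6$, $10$ and integers $\ge12$ in these units. So the total charge of the chain is an integer, which lies in $\mathcal S$ by {\bf(G)} and \eqref{sets}. Together with Lemma \ref{small}, this shows that a non-empty chain, and each orbit of other bubbles, contributes $5$, $7$, or at least $9$.

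Neither $7$ nor $13$ is a sum of two or more such numbers. So there is only one contribution. If it is not the chain, then, as $7$ and $13$ are not multiples of the other orbit sizes, it is one orbit of bubbles with stabilizer $A_5$. After dilations, a subsequence of the ADHM data then converges to a solution with $L=0$ and spectrum $Gx_0$. Its eigenspace at $x_0$ is isomorphic to $U$, since both are isomorphic to the space of invariants in $V$ of the left binary icosahedral group. So the limit is equivalent to $\zeta$, a contradiction.

\smallskip
\emph{The 24-cell.} Two vertices of $\Delta$ have orbits of size $24$. The other two, which are the ends of the edge $F_1\cap F_4$, have orbits of size $96$. All other orbit sizes are multiples of $24$ greater than $96$. The charge of the chain is thus divisible by $24$. It is also congruent to $0$ or $\pm32$ modulo $96$, so it is $0$ or $96$. Suppose that it is $0$.

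We compare the radial holonomies $g$ at the two ends. Along the whole component $g$ is an automorphism, by \eqref{residue}. It is defined up to sign, and its homotopy class is constant. On the arc near $\zeta$, and for $x$ near $x_0$, the ADHM bundle is within $O(v)$ of the bundle of the one-instanton matrix $\binom{vl}{1-x}$. Away from the orbit it is within $O(v)$ of the constant bundle. So, as an equivariant bundle, it is the flat one modified along the orbit by the clutching function $y\mapsto lyl^{-1}$, where $y=(x-1)/|x-1|$. Hence, up to homotopy, $g=1$ on the face opposite to $x_0$, and on the edge leaving $x_0$ in a direction $e\in\im\HH$ it makes a half-turn from $-1$ to $1$ through $\pm lel^{-1}$. The last sign is fixed by conventions.

At the other end, the radial holonomy of $A_n$ becomes constant on every closed edge whose cone is free of bubbles, because the flux of curvature through this cone tends to zero. If the bubbles lay over the orbits of size $24$, this would apply to $F_1\cap F_4$. If they lay over the second orbit of size $96$, it would apply to $F_1\cap F_2$. Both edges contain $x_0$, so both cases are impossible. Thus the bubbles have charge one and lie on $Gx_0$. Then the $A_n$ lie on an arc as in Proposition \ref{arc}, for some $l'$ and $\chi'$. Comparing the half-turns on the three edges through $x_0$ gives $l'=\pm l$, hence $\chi'=\chi$. So $A_n\to\zeta$, a contradiction.

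\smallskip
The claim is proved. The chain has at least two members, since $A_n$ has no subsequence converging in $\mathcal N$. By Theorem \ref{volume}, the charge of each member is a sum of numbers $k_\sigma$.

For the 24-cell, three members of charge $32$ are excluded by {\bf(D)}, so the charges are $32$ and $64$. For the 600-cell, reduction modulo $120$ shows that the values \eqref{even} and \eqref{odd} occur equally often in the whole chain. Since $7$ and $13$ are indecomposable in $\mathcal S$, there is just one of each. The only possibilities are $840=191+649$ and $1560=1151+409$. $\blacksquare$

\subsection{Sufficiency of the conditions}
The charges $k\equiv0,\pm1\pmod N$ are given by Example \ref{JNR}. By {\bf(D)} and {\bf(G)}, we can glue any finite sequence of the instantons of Proposition \ref{exist} in which the two residues modulo $N$ alternate.

For the 24-cell this gives all charges $32+96m$ and $64+96m$ with $m\ge0$. For the 600-cell we can add to any of $191$, $1151$, $409$, $649$ any number of the pairs
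$$191+409=120\cdot5,\qquad191+649=120\cdot7,\qquad1151+409=120\cdot13\,.$$
This gives every element of the last two sets in \eqref{sets}. Together with Section \ref{necessity}, it proves Theorem \ref{main}. $\blacksquare$

\end{document}
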